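\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\LK}{L_{\bK}}
\newcommand{\LKs}{L_{\bK^*}}
\newcommand{\vs}{v^{\#}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\Sym}{\R^{N\times N}_s}
\DeclareMathOperator{\tr}{Tr}

\title[A short proof of Dafermos' principle]{A short proof of Dafermos' principle for defocusing dispersive equations}
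\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vorotnikov proved a Dafermos principle for a class of evolution equations that contains the defocusing NLS, NLKG and GKdV equations: the total entropy of a subsolution cannot fall below that of a strong solution without first exceeding it. His proof goes through Brenier's duality scheme and the theory of anisotropic Orlicz spaces. We prove the principle in the same generality by subtracting the two weak formulations at a single test function and using that a convex function lies above its tangents. The argument is of relative entropy type, and it also identifies the subsolution with the strong solution. As by-products, we recover the consistency of the duality scheme and prove the conjectured uniqueness of the dual maximizer.
\end{abstract}
\maketitle

Keywords: Dafermos' criterion, subsolution, relative entropy, weak-strong uniqueness, convex duality

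\textbf{MSC [2020] 35A02, 35D99, 35L90, 49N15}

\section{Introduction}

Weak solutions of a nonlinear evolution equation are often not determined by their initial data, and they need not conserve the quantities that smooth solutions conserve, cf. \cite{DS09}. Dafermos \cite{Daf73} proposed to select the solution along which one such quantity, the \emph{total entropy}, decreases at the highest rate. A basic test of this criterion is that it should never discard a strong solution.

Vorotnikov \cite{V25} carried out this test for problems of the form
\begin{equation}\label{e:pde}
\p_t v=L(\bF(v)),\qquad v(0,\cdot)=v_0,
\end{equation}
on a torus. Here $L$ is a differential operator of arbitrary order, and $\bF$ is a matrix function, convex in a suitable sense, whose trace determines the entropy. He showed that the NLS, NLKG and GKdV equations with defocusing power nonlinearities can be written in this way. His \emph{Dafermos principle} \cite[Theorem 4.3]{V25} says that no weak solution, and even no subsolution, loses entropy ahead of a strong solution.

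The proof in \cite{V25} rests on the dual variational formulation introduced by Brenier \cite{Br18} and developed in \cite{V22}; see \cite{ASZ} for a related scheme. Conservation of entropy is established first, by functional analysis in anisotropic Orlicz spaces. It is then used to show that a weighted saddle-point problem has no duality gap, and the principle is extracted by making the weight very steep. The same duality argument has recently been applied to compressible fluids \cite[Theorem 3.5]{V26}.

In this paper we give a direct proof. We insert one test function into the equations of the subsolution and of the strong solution, and subtract. The result expresses a weighted integral of the difference of the two total entropies as the integral of a function that is nonnegative by convexity. This is the whole argument (Theorem \ref{t:daf}). It involves no saddle-point problem, no approximation and no differential inequality, and it does not require knowing that the strong solution conserves entropy. Since conservation is part of the wording of \cite[Theorem 4.3]{V25}, we add a short independent proof of it (Proposition \ref{p:cons}). No result of \cite{V25} is used.

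The ingredients have earlier sources. The test function and the exponential weight come from \cite{V25}, and the unweighted version of the former goes back to \cite{Br18}. The nonnegative function is a matrix form of the relative entropy of Dafermos \cite{Daf79} and DiPerna \cite{DP79}. Their method yields weak-strong uniqueness for measure-valued solutions \cite{BDS11,DST12,GKS20}, and for the incompressible Euler system the principle is in substance contained in the proof of \cite[Theorem 2]{BDS11}. Weak-strong uniqueness was combined with Dafermos' criterion in \cite[Section 5]{Fei14}. Closest to the present setting are the energy-variational solutions of \cite{EL,ALR}, for which weak-strong uniqueness is derived from a convexity hypothesis much like Assumption \ref{a:conv} below. Our contribution is to observe that the theorem of \cite{V25} is a statement of this kind, and that in its full generality it reduces to one pointwise identity; see Remark \ref{r:comp} for a comparison.

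The same identity gives the consistency theorem \cite[Theorem 4.1]{V25} in a few lines. We also prove that the dual maximizer described there is unique. This was conjectured in \cite[Section 6]{V25}, and the quadratic case is treated in \cite[Section 5]{V22}. The solvability of the dual problem for general data \cite[Section 5]{V25} is a separate matter, which we do not revisit.

Sections \ref{s:orl} and \ref{s:set} contain the notation and definitions. Dafermos' principle is proved in Section \ref{s:daf}, and conservation of entropy in Section \ref{s:cons}. Section \ref{s:dual}, on which nothing else depends, is devoted to the dual problem.

\section{Anisotropic Orlicz classes}\label{s:orl}

Orlicz classes serve only to make our integrals converge, and we shall not put any topology on them. We write $b\lesssim c$ if $b\le Cc$ for a fixed constant $C$.

An \emph{$N$-function} is an even convex function $\bK:\R^n\to\R_+$ such that $\Phi_-(|y|)\le\bK(y)\le\Phi_+(|y|)$, where $\Phi_\pm:\R_+\to\R_+$ are convex, vanish only at $0$, are $o(s)$ at $0$ and are superlinear at infinity. Its Legendre transform $\bK^*$ is again an $N$-function. Suppose that $\bK$ is strictly convex and $C^1$, and that the \emph{$\Delta_2$-conditions}
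\begin{equation}\label{e:d2}
\bK(2y)\lesssim\bK(y)+1,\qquad \bK^*(2y)\lesssim\bK^*(y)+1
\end{equation}
hold. Put $y^\#:=\nabla\bK(y)$. By classical convex analysis \cite[Sections 25 and 26]{Roc}, $\bK^*$ is $C^1$, the map $\nabla\bK^*$ is the inverse of $y\mapsto y^\#$, and
\begin{equation}\label{e:young}
|y\cdot z|\le\bK(y)+\bK^*(z),\qquad y\cdot z=\bK(y)+\bK^*(z)\iff z=y^\#.
\end{equation}
In particular, $2\bK^*(y^\#)\le 2y\cdot y^\#\le\bK(2y)+\bK^*(y^\#)$. This, the symmetric inequality and \eqref{e:d2} give
\begin{equation}\label{e:comp}
\bK^*(y^\#)\lesssim\bK(y)+1,\qquad \bK(y)\lesssim\bK^*(y^\#)+1 .
\end{equation}

For a set $S$ of finite measure, $\LK(S)$ consists of the measurable $f:S\to\R^n$ with $\int_S\bK(f)<\infty$. It is contained in $L^1$ by superlinearity. By convexity, evenness and \eqref{e:d2}, it is stable under addition and under multiplication by bounded scalar functions. The same holds for $\LKs(S)$. By \eqref{e:young}, $f\cdot g\in L^1$ for $f\in\LK$ and $g\in\LKs$. By \eqref{e:comp}, $f\in\LK$ if and only if $f^\#\in\LKs$.

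\section{The abstract setting}\label{s:set}

The framework is that of \cite[Section 3]{V25}, except that we need neither second derivatives of $\bF$ nor a growth bound on its first derivatives.

Let $\Omega=\mathbb T^d$, $Q_\tau=(0,\tau)\times\Omega$ and $Q=Q_T$. The space $\Sym$ of symmetric matrices carries the Frobenius product $A:B$ and norm $|A|$, and $A\succeq0$ means that $A$ is nonnegative-definite. For vector or matrix fields, $(f,g)$ is the integral over $\Omega$ of their scalar product.

Let $L$ be a constant-coefficient differential operator in $x$ that maps $\Sym$-valued fields to $\R^n$-valued ones, and let $L^*$ be its formal adjoint. Let $\Lambda\subset\Sym$ be the span of the identity $I$ and of all values $L^*f(x)$ with $f$ smooth. If $f$ and the distribution $L^*f$ are merely locally integrable, mollification shows that $L^*f$ still takes values in $\Lambda$. Set
\[
\Lambda_+:=\{P\in\Lambda:\ P\succeq0\},
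\]
and write $A\le B$ if $A:P\le B:P$ for all $P\in\Lambda_+$. Finally, let $\bF:\R^n\to\Sym$ be $C^1$, and write $\bF'(v)y:=\sum_l y_l\,\p_l\bF(v)$.

\begin{assumption}[Entropy]\label{a:ent}
The function $\bK:=\frac12\tr(\bF-\bF(0))$ is a strictly convex $N$-function satisfying \eqref{e:d2}.
\end{assumption}

\begin{assumption}[$\Lambda$-convexity and positivity]\label{a:conv}
For each $P\in\Lambda_+$, the function $y\mapsto\bF(y):P$ is convex and nonnegative.
\end{assumption}

\begin{assumption}[Conservativity]\label{a:cons}
For every smooth $p:\Omega\to\R^n$ one has $(\bF(\nabla\bK^*(p)),L^*p)=0$.
\end{assumption}

These assumptions are in force throughout, and $v_0\in\LK(\Omega)$ is fixed. Since $\bF$ is only ever paired with elements of $\Lambda$, we may replace it by its orthogonal projection onto $\Lambda$. Then $P=|\bF(y)|I-\bF(y)$ lies in $\Lambda_+$, and $\bF(y):P\ge0$ gives
\begin{equation}\label{e:growth}
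|\bF(y)|\le\tr\bF(y)\lesssim\bK(y)+1 .
\end{equation}

\begin{definition}[Test functions]
A \emph{test function} is a field $a(t,x)=-\int_t^TE(s,x)\,ds$ such that $E=\p_ta\in\LKs(Q)$ and $B:=L^*a\in L^\infty(Q)$.
\end{definition}

In \cite{V25} the same objects are described as the pairs $(E,B)\in\LKs\times L^\infty$ satisfying $\int_0^T[(B,\p_t\Psi)+(E,L\Psi)]\,dt=0$ for all smooth $\Psi$ with $\Psi(0)=0$. Indeed, if we write $\Psi=\int_0^t\psi\,ds$, Fubini's theorem turns this constraint into $\int_0^T(B,\psi)\,dt=\int_0^T(a,L\psi)\,dt$, that is, $B=L^*a$.

\begin{definition}[Subsolutions and weak solutions]
A \emph{subsolution} of \eqref{e:pde} is a pair $(u,M)\in\LK(Q)\times L^1(Q;\Sym)$ such that $\bF(u)\le M$ a.e. and
\begin{equation}\label{e:weak}
\int_0^T\big[(u-v_0,\p_ta)+(M,L^*a)\big]\,dt=0
\end{equation}
for every test function $a$. A \emph{weak solution} is a field $v\in\LK(Q)$ for which $(v,\bF(v))$ is a subsolution. Their \emph{total entropies} are, respectively,
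\[
\tilde K(t):=\frac12\int_\Omega\tr\big(M(t,x)-\bF(0)\big)\,dx,\qquad K(t):=\int_\Omega\bK(v(t,x))\,dx .
\]
\end{definition}

\begin{definition}[Strong solutions]\label{d:strong}
A weak solution $v$ is \emph{strong} if $(T-t)\p_t\vs\in\LKs(Q)$, $(T-t)L^*\vs\in L^\infty(Q)$, $\vs(0,\cdot)=v_0^\#$ and, a.e. in $Q$,
\begin{equation}\label{e:sharp}
y\cdot\p_t\vs+L^*\vs:\bF'(v)y=0\qquad\text{for all }y\in\R^n .
\end{equation}
\end{definition}

We use the representative for which $\vs(\cdot,x)$ is locally absolutely continuous on $[0,T)$ for a.e. $x$. In \cite{V25} the two regularity conditions are imposed on $\p_t(\fH\vs)$ and $\fH L^*\vs$, where $\fH$ is Lipschitz and comparable to $T-t$. This is equivalent, because $\vs\in\LKs(Q)$. Note that $\varphi\vs$ is a test function whenever $\varphi=\varphi(t)$ is Lipschitz and vanishes near $T$.

\section{Dafermos' principle}\label{s:daf}

\begin{theorem}[Dafermos' principle]\label{t:daf}
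Let $v$ be a strong solution and $(u,M)$ a subsolution of \eqref{e:pde}, with total entropies $K$ and $\tilde K$. If $0<t_1\le T$ and $\tilde K\le K$ a.e. in $(0,t_1)$, then
\[
\tilde K=K\ \text{ a.e. in }(0,t_1)\qquad\text{and}\qquad u=v\ \text{ a.e. in }Q_{t_1}.
\]
Hence there are no $0\le t_0<t_1\le T$ such that $\tilde K\le K$ a.e. in $(0,t_1)$ and $\tilde K<K$ a.e. in $(t_0,t_1)$. In particular, $\tilde K<K$ cannot hold a.e. in an interval $(0,\epsilon)$.
\end{theorem}

\begin{proof}
Put
\[
R:=M-\bF(v)-\bF'(v)(u-v).
\]
The convex functions in Assumption \ref{a:conv} lie above their tangents, so
\begin{equation}\label{e:R}
R\ \ge\ \bF(u)-\bF(v)-\bF'(v)(u-v)\ \ge\ 0 .
\end{equation}
For a Lipschitz function $\fH(t)$, let
\[
\fh:=-\fH',\qquad a:=\fH\vs,\qquad P:=\fh I+2L^*a .
\]
Since $I:\bF'(v)y=2y\cdot\vs$, equation \eqref{e:sharp} gives $y\cdot\p_ta=-\frac12P:\bF'(v)y$. Taking $y=u-v$, we obtain the pointwise identity
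\begin{equation}\label{e:key}
\frac12R:P=\frac\fh2\tr\big(M-\bF(v)\big)+\Big[(u-v)\cdot\p_ta+\big(M-\bF(v)\big):L^*a\Big].
\end{equation}

Fix $\tau\in(0,t_1)$ and $\gamma>0$ such that $\gamma I+2L^*\vs\in\Lambda_+$ a.e. in $Q_\tau$. Choose
\[
\fH(t):=\gamma^{-1}\max\{e^{-\gamma t}-e^{-\gamma\tau},0\}.
\]
Then $a$ is a test function that vanishes for $t\ge\tau$, and in $Q_\tau$ we have
\[
\fh=e^{-\gamma t},\qquad P-e^{-\gamma\tau}I=\fH\,(\gamma I+2L^*\vs)\in\Lambda_+ .
\]
The bracket in \eqref{e:key} has zero integral, because $(u,M)$ and $(v,\bF(v))$ both satisfy \eqref{e:weak}. Integrating \eqref{e:key} and using \eqref{e:R}, we therefore get
\begin{equation}\label{e:main}
\int_0^\tau e^{-\gamma t}(\tilde K-K)\,dt=\frac12\int_{Q_\tau}R:P\ \ge\ e^{-\gamma\tau}\int_{Q_\tau}\big[\bK(u)-\bK(v)-\vs\cdot(u-v)\big].
\end{equation}
The integrand on the left is nonpositive by hypothesis. By strict convexity, the one on the right is nonnegative and vanishes only where $u=v$. So both vanish a.e. Since $\tau<t_1$ was arbitrary, the theorem follows.
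\end{proof}

\begin{remark}[Comparison with earlier proofs]\label{r:comp}
The relation $y\cdot\p_ta=-\frac12P:\bF'(v)y$ and the tangent inequality also occur in \cite{V25,V26}, where they serve to evaluate the dual functional. Two changes make the rest of those proofs unnecessary. First, subtracting the two equations compares $\tilde K(t)$ directly with $K(t)$, so no optimal value has to be computed and no conservation law is needed. Second, the weight is cut off before $t_1$. In \cite{V25,V26} it extends beyond $t_1$, where $\tilde K-K$ has no sign, and a further estimate for large $\gamma$ has to absorb that contribution.

A relative entropy proof in the style of \cite[Theorem 2]{BDS11} establishes the entropy balance of the strong solution, derives a differential inequality, identifies its initial trace, and applies Gr\"onwall's lemma. In \eqref{e:main} the initial data cancel and the weight does the work of Gr\"onwall's lemma. Assumption \ref{a:cons} has not been invoked, although it is the formal reason for including \eqref{e:sharp} in the definition of a strong solution.
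\end{remark}

\section{Conservation of the total entropy}\label{s:cons}

The statement of \cite[Theorem 4.3]{V25} also records that $K$ is constant. We prove this next. The computation is stated for a general field $p$ so that it can be reused in Section \ref{s:dual}.

\begin{lemma}\label{l:chain}
Let $p,\p_tp\in\LKs(Q_\tau)$ and $L^*p\in L^\infty(Q_\tau)$. Let $z:=\nabla\bK^*(p)$, and let $\varphi(t)$ be Lipschitz. Then $\int_\Omega\bK^*(p)\,dx$ is absolutely continuous on $[0,\tau]$, and for a.e. $t$
\begin{equation}\label{e:chain}
(z,\p_t(\varphi p))+(\bF(z),L^*(\varphi p))=\varphi'\int_\Omega\bK(z)\,dx+\frac d{dt}\Big[\varphi\int_\Omega\bK^*(p)\,dx\Big].
\end{equation}
\end{lemma}

\begin{proof}
For a.e. $x$ the function $p(\cdot,x)$ is absolutely continuous, so $\p_t\bK^*(p)=z\cdot\p_tp\in L^1(Q_\tau)$. Also $z\cdot p=\bK(z)+\bK^*(p)$. Thus it remains to show that $(\bF(z),L^*p)=0$ for a.e. $t$.

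Fix $t$ with $p(t)\in\LKs(\Omega)$ and $L^*p(t)\in L^\infty(\Omega)$, and let $p_k:=\rho_k*p(t)$, where $\rho_k$ are standard mollifiers. The functions $\bF(\nabla\bK^*(p_k)):L^*p_k$ have zero integral by Assumption \ref{a:cons}, and they converge a.e. to $\bF(z):L^*p$. By \eqref{e:growth}, \eqref{e:comp} and Jensen's inequality, their absolute values are
\[
\lesssim\|L^*p(t)\|_{L^\infty}\big(1+\rho_k*\bK^*(p(t))\big).
\]
These majorants converge in $L^1(\Omega)$, so Vitali's theorem applies.
\end{proof}

\begin{proposition}[Conservation]\label{p:cons}
A strong solution satisfies $K(t)=K(0)=\int_\Omega\bK(v_0)\,dx$ for all $t\in[0,T)$.
\end{proposition}

\begin{proof}
Test the equation for $v$ with $\varphi\vs$, where $\varphi\in C_c^\infty([0,T))$. By \eqref{e:chain} with $p=\vs$, and then by \eqref{e:young},
\[
0=\int_0^T\varphi'K\,dt+\varphi(0)\int_\Omega\big[v_0\cdot v_0^\#-\bK^*(v_0^\#)\big]\,dx=\int_0^T\varphi'\,\big(K-K(0)\big)\,dt .
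\]
Hence $K=K(0)$ a.e. For $t\le\tau<T$ and a.e. $x$, the function $\bK(v(t,x))$ is continuous in $t$, and by \eqref{e:comp} it is $\lesssim1+\bK^*(v_0^\#)+\int_0^\tau|v\cdot\p_t\vs|\,ds\in L^1(\Omega)$. So $K$ is continuous on $[0,T)$ by dominated convergence.
\end{proof}

Theorem \ref{t:daf} and Proposition \ref{p:cons} together contain every assertion of \cite[Theorem 4.3]{V25}.

\begin{remark}[Uniqueness of strong solutions]
It follows that a strong solution coincides with every weak solution whose total entropy is a.e. at most $\int_\Omega\bK(v_0)\,dx$. In particular, strong solutions are unique. This is \cite[Theorem 6.1]{V25}, whose proof is written out there only under additional regularity.
\end{remark}

\section{Consistency and uniqueness for the dual problem}\label{s:dual}

Fix a measurable weight $\fh>0$ on $[0,T]$ with $\fh$ and $1/\fh$ bounded, and put $\fH(t):=\int_t^T\fh\,ds$. For a test function $a$ and a pair $(u,M)\in\LK(Q)\times L^1(Q;\Sym)$ with $\bF(u)\le M$, let
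\[
\mathcal L(u,M;a):=\int_0^T\Big[(u-v_0,\p_ta)+\frac12(M,\fh I+2L^*a)\Big]\,dt .
\]
The relaxed primal and dual values of \cite{V25} are
\[
\tilde{\mathcal I}:=\inf_{u,M}\sup_a\mathcal L,\qquad\tilde{\mathcal J}:=\sup_a\inf_{u,M}\mathcal L .
\]
The values $\mathcal I$ and $\mathcal J$ are defined in the same way with the restriction $M=\bF(u)$. Clearly $\tilde{\mathcal I}$ and $\mathcal J$ lie between $\tilde{\mathcal J}$ and $\mathcal I$. A \emph{dual maximizer} is a test function that attains $\tilde{\mathcal J}$. Set $K_0:=\frac12\int_\Omega\tr\bF(v_0)\,dx$.

\begin{theorem}[Consistency {\cite[Theorem 4.1]{V25}}]\label{t:consist}
Let $v$ be a strong solution with
\begin{equation}\label{e:pos}
\fh I+2\fH L^*\vs\succeq0\quad\text{a.e. in }Q.
\end{equation}
Then $\mathcal I=\tilde{\mathcal I}=\mathcal J=\tilde{\mathcal J}=\fH(0)K_0$, and $a_+:=\fH\vs$ is a dual maximizer. With $E_+:=\p_ta_+$, one has $v(t)=\nabla\bK^*\big(-\fH(t)^{-1}\int_t^TE_+\,ds\big)$ for $t<T$.
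\end{theorem}

\begin{proof}
By Definition \ref{d:strong}, $E_+\in\LKs(Q)$ and $L^*a_+\in L^\infty(Q)$. Hence, for a.e. $x$, $a_+(t,x)$ has a limit as $t\to T$. The limit is zero, since $\vs(\cdot,x)$ is integrable and $1/\fH$ is not. So $a_+$ is a test function, and the formula for $v$ holds.

By \eqref{e:weak} and Proposition \ref{p:cons},
\begin{equation}\label{e:value}
\mathcal L(v,\bF(v);a)=\fH(0)K_0\quad\text{for every test function }a,
\end{equation}
so $\mathcal I\le\fH(0)K_0$. Relations \eqref{e:R} and \eqref{e:key} do not require $(u,M)$ to solve any equation. Together with \eqref{e:pos}, they give
\[
\mathcal L(u,M;a_+)-\mathcal L(v,\bF(v);a_+)=\frac12\int_QR:P\ge0 .
\]
Thus $\tilde{\mathcal J}\ge\inf_{u,M}\mathcal L(u,M;a_+)=\fH(0)K_0$.
\end{proof}

To prove uniqueness, we use as a competitor the ``generalized solution'' that is associated with a dual maximizer in \cite{V22} and \cite[Remark 5.5]{V25}.

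\begin{theorem}[Uniqueness of the dual maximizer]
Under the hypotheses of Theorem \ref{t:consist}, $a_+$ is the only dual maximizer.
\end{theorem}

\begin{proof}
Let $a$ be a dual maximizer, $p:=a/\fH$ and $z:=\nabla\bK^*(p)$. Jensen's inequality for the probability measure $\fh\,ds/\fH(t)$ on $(t,T)$ gives
\begin{equation}\label{e:jensen}
\fH(t)\int_\Omega\bK^*(p(t))\,dx\le\int_t^T\!\!\int_\Omega\fh\,\bK^*(-\p_ta/\fh)\,dx\,ds\longrightarrow0\qquad(t\to T).
\end{equation}
Since $\p_tp=(\p_ta+\fh p)/\fH$, it follows that Lemma \ref{l:chain} applies to $p$ for every $\tau<T$.

Up to a constant independent of $u$, the value $\mathcal L(u,\bF(u);a)$ is the time integral of
\[
\ell_u(t):=(u,\p_ta)+(\bF(u),L^*a)+\fh\int_\Omega\bK(u)\,dx .
\]
As $\inf_{u,M}\mathcal L(u,M;a)=\fH(0)K_0$, identity \eqref{e:value} shows that $u=v$ minimizes this integral. Replacing $v$ by $z$ on an arbitrary compact subinterval of $(0,T)$, we find that $\ell_z\ge\ell_v$ a.e.

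Now use \eqref{e:chain} with $\varphi=\fH$, and test the equation for $v$ with $\psi a$, where $\psi\in C_c^\infty(0,T)$. Since $K$ is constant, we obtain, in the sense of distributions on $(0,T)$,
\[
\ell_z=\frac d{dt}\Big[\fH\int_\Omega\bK^*(p)\,dx\Big],\qquad\ell_v=\frac d{dt}\big[(v,a)-\fH K\big].
\]
Consequently, the function
\[
g(t):=\fH(t)\int_\Omega\big[\bK^*(p)+\bK(v)-v\cdot p\big]\,dx
\]
satisfies $g'=\ell_z-\ell_v\ge0$. On the other hand, by \eqref{e:young} and \eqref{e:jensen},
\[
0\le g(t)\le2\fH(t)\int_\Omega\bK^*(p(t))\,dx+2\fH(t)K(0)\longrightarrow0\qquad(t\to T).
\]
Hence $g=0$ a.e. The equality case in \eqref{e:young} gives $p=\vs$, that is, $a=a_+$.
\end{proof}

\end{document}
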